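\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[textwidth=16.0cm,textheight=22.0cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Fourier uniqueness at the critical density}
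\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fourier uniqueness pairs for the Schwartz space on the line
admit no Borel characterization. This holds already for pairs with
asymptotically critical gaps which differ from the nodes $\pm\sqrt n$ of
Radchenko and Viazovska in an arbitrarily thin set. We also give an explicit
uniqueness set with only $9/10$ of the critical upper density, and show that
less than $1/8$ of it never suffices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation on the line}
The positive integers are denoted by $\Z_+$, the upper half-plane by $\Hyp$,
and the Schwartz space on $\R$ by $\calS$. We put
\[
\hat f(\xi)=\calF f(\xi):=\int_\R\e^{-\imag2\pi x\xi}f(x)\diff x,\qquad
\|f\|_m:=\max_{0\le j\le m}\,\sup_{x\in\R}\,(1+|x|)^m|f^{(j)}(x)|.
\]
The counting function of a locally finite set $\Lambda\subset\R$ is
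$n_\Lambda(R):=\#(\Lambda\cap[-R,R])$. The letter $C$ stands for constants
which may change from line to line.

\subsection{Uniqueness pairs and the critical density}
A pair $(\Lambda,M)$ of locally finite sets is a \emph{uniqueness pair} if the
only $f\in\calS$ with $f|_\Lambda=0$ and $\hat f|_M=0$ is $f=0$. The model is
\[
\Lambda_0:=\{\pm\sqrt n:\,n\in\Z_+\},\qquad n_{\Lambda_0}(R)=2R^2+\Ordo(1).
\]
By the work of Radchenko and Viazovska \cite{RV}, the Schwartz functions which
vanish on $\Lambda_0$ together with their Fourier transforms form a space of
dimension two. The same radii give uniqueness for radial functions on $\R^4$.
Bakan, Hedenmalm, Montes-Rodr\'\i{}guez, Radchenko, and Viazovska \cite{BHMRV}
derived this from the critical case of the Klein-Gordon uniqueness theory
begun in \cite{HM}.

These results raise the question of which pairs are uniqueness pairs. For
bandlimited functions, the threshold is given by the Beurling-Malliavin
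density \cite{BM}. For Fourier pairs, Kulikov, Nazarov, and Sodin \cite{KNS}
proved that uniqueness holds if the gaps of both sets satisfy
$\limsup|\lambda_j|(\lambda_{j+1}-\lambda_j)<\frac12$, and fails if both
satisfy $\liminf|\lambda_j|(\lambda_{j+1}-\lambda_j)>\frac12$. This leaves the
\emph{critical case}, in which
\begin{equation}
|\lambda_j|(\lambda_{j+1}-\lambda_j)\to\tfrac12\quad\text{as }|j|\to\infty.
\label{eq:crit}
\end{equation}
Here, sufficient conditions for uniqueness are known \cite{RS,CR,Lysen}.
Berghaus, Bondarenko, Radchenko, Seip, and Sun \cite{BBRSS} found that
uniqueness may fail although the number of nodes exceeds that of $\Lambda_0$ by
any given amount. We show that no criterion of the expected kind can settle the
critical case.

\section{Main results}

\subsection{The setup}
We keep the nodes on the Fourier side, as well as the negative nodes, and
change only the positive ones. For $E=\{u_1<u_2<\cdots\}\subset(0,\infty)$, put
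\[
\Lambda_E:=\{-\sqrt n:\,n\in\Z_+\}\cup\{\sqrt u:\,u\in E\}.
\]
Fix a nondecreasing unbounded function $\varphi\ge0$ on $[0,\infty)$, which may
grow as slowly as we please. Let $\calC_\varphi$ consist of those $E$ for which
\[
u_{n+1}-u_n\to1,\qquad
\#\big((E\,\triangle\,\Z_+)\cap[0,R]\big)\le\varphi(R)\quad\text{for all }R>0.
\]
For such $E$, the set $\Lambda_E$ satisfies \eqref{eq:crit}. We regard
$\calC_\varphi$ as a Borel subset of the sequence space $\R^{\Z_+}$.

\subsection{The critical case has no Borel criterion}
A subset of a Polish space is \emph{analytic} if it is the projection of a
Borel set, and \emph{coanalytic} if its complement is analytic. A coanalytic
set is \emph{complete} if every coanalytic subset of the Cantor space is its
preimage under a continuous map. Such a set is not Borel \cite{Kechris}.
Kaufman \cite{Kaufman} and Solovay showed that the closed sets of uniqueness
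for trigonometric series form a complete coanalytic family; see \cite{KL}. Our
main theorem is the counterpart for discrete Fourier uniqueness.

\begin{thm}
The family of all $E\in\calC_\varphi$ for which $(\Lambda_E,\Lambda_0)$ is a
uniqueness pair is complete coanalytic. In particular, it is not a Borel set.
\label{thm:main}
\end{thm}

A condition built from the nodes by countably many algebraic operations, sums,
limits, suprema, and infima defines a Borel set. Hence no such condition can be
necessary and sufficient for uniqueness, even this close to $\Lambda_0$.

The theorem also limits the available methods. For $m\ge1$, let $\mathcal H_m$
be the Hilbert space of all $f$ with
$(1+|x|)^mf,\,(1+|\xi|)^m\hat f\in L^2(\R)$. In \cite{KNS}, uniqueness is
proved in $\mathcal H_1$, while the counterexamples lie in a Gelfand-Shilov
class. Neither can be arranged in general.

\begin{cor}
{\rm(a)} There is an $E\in\calC_\varphi$ such that $(\Lambda_E,\Lambda_0)$ is a
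uniqueness pair, although uniqueness fails in every space $\mathcal H_m$.

{\rm(b)} Let $X\subset\calS$ be $\sigma$-compact, for instance the union of all
Gelfand-Shilov classes. There is an $E\in\calC_\varphi$ for which uniqueness
holds in $X$ but fails in $\calS$.
\end{cor}

\begin{proof}
Give a space of functions the norm $\|f\|_0+\|\hat f\|_0$. Both
$X\setminus\{0\}$ and $\mathcal H_m\setminus\{0\}$ are $\sigma$-compact in this
norm. The sets $E$ which admit a solution in a given compact set form a closed
subset of $\calC_\varphi$. So failure of uniqueness in $X$ is a Borel condition,
and so is failure in all $\mathcal H_m$. By Theorem \ref{thm:main}, neither is
equivalent to failure in $\calS$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:main} occupies Sections
\ref{sec:basis}--\ref{sec:trees}. Its core is Proposition \ref{prop:cut}: by
changing finitely many distant nodes, we can impose \emph{any prescribed} linear
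condition on the solutions, while hardly changing those which satisfy it. The
starting point is the local description in \cite{BBRSS} of the even
Fourier-invariant basis functions of \cite{RV}. We need a one-sided version of
it, which we prove in Section \ref{sec:basis}.
\end{rem}

\subsection{Uniqueness below the critical density}
Kulikov \cite{Kulikov} showed, under mild growth assumptions, that an
interpolation formula requires
$n_\Lambda(R)+n_M(R)\ge4R^2-\Ordo(\log^2R)$. It is noted in \cite{Lysen} that
this need not bound the density of mere uniqueness pairs. We show that it does
not, in analogy with Landau's example \cite{Landau} for exponentials.

\begin{thm}
Let $K_j:=6^{2^j}$, and put
\[
\Lambda:=\bigcup_{j\ge1}\Big\{\frac{k}{K_j}:\,k\in\Z,\ \
k\notin\big[-\tfrac5{12}K_j^2,\tfrac5{36}K_j^2\big]\Big\}.
\]
Then $(\Lambda,\Lambda)$ is a uniqueness pair, and
$\limsup_{R\to\infty}n_\Lambda(R)/R^2\le9/5$.
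\label{thm:below}
\end{thm}

\begin{thm}
Let $\Lambda,M$ be any locally finite sets with
$\limsup n_\Lambda(R)/R^2<1/4$ and $\limsup n_M(R)/R^2<1/4$. Then the
$f\in\calS$ with $f|_\Lambda=\hat f|_M=0$ form an infinite-dimensional space.
\label{thm:small}
\end{thm}

So the infimum of the upper densities of uniqueness sets lies in
$[\frac14,\frac95]$, while $\Lambda_0$ has density $2$. We do not determine its
exact value. These two theorems are proved in Section \ref{sec:below}, which is
independent of the rest.

\section{The basis functions}
\label{sec:basis}

\subsection{The construction}
Let $\theta(z):=\sum_{n\in\Z}\e^{\imag\pi n^2z}$, let $\lambda$ be the modular
lambda function, and put $J:=16/\lambda$. Then $J$ is a Hauptmodul for
$\Gamma:=\Gamma(2)/\{\pm1\}$, with a pole at the cusp $\infty$, the value $16$
at the cusp $0$, and a zero at the cusp $1$. The function $\theta$ has no zeros
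in $\Hyp$, and vanishes only at the cusp $1$.

For $\beta\in\{\frac12,\frac32\}$ put $\omega:=\theta^{2\beta}$. For $n\ge0$,
let $g_n=g_{n,\beta}$ be the product of $\omega$ and a polynomial in $J$ such
that $g_n(z)=\e^{-\imag\pi nz}+\Ordo(\e^{\imag\pi z})$ at $\imag\infty$. At the
cusp $1$ it has an expansion
\begin{equation}
(w/\imag)^{-\beta}g_n(1-1/w)=\sum_\alpha c_n(\alpha)\e^{\imag\pi\alpha^2w},
\qquad \alpha>0,\quad\alpha^2\in\tfrac\beta2+\{0,1,2,\ldots\}.
\label{eq:cusp}
\end{equation}
Following \cite{RV}, we integrate along the upper unit semicircle and put
\[
b_n(x):=\frac12\int_{-1}^1g_{n,3/2}(z)\e^{\imag\pi x^2z}\diff z,\qquad
d_n(x):=\frac x2\int_{-1}^1g_{n,1/2}(z)\e^{\imag\pi x^2z}\diff z,
\]
and $a_n:=\frac12(b_n+n^{-1/2}d_n)$ for $n\ge1$. These are entire functions,
and real Schwartz functions on $\R$. For $x^2=k\in\Z_+$, the integrals pick out
the coefficient of $\e^{-\imag\pi kz}$ in $g_n$. The Fourier transforms are given
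by the same integrals with $g_n$ replaced by a multiple of
$(z/\imag)^{-\beta}g_n(-1/z)$, which is $2$-periodic and bounded at
$\imag\infty$. Hence
\[
a_n(\sqrt n)=1,\qquad a_n=0\text{ on }\Lambda_0\setminus\{\sqrt n\},\qquad
\hat a_n=0\text{ on }\Lambda_0,
\]
while $b_0$, $d_0$, and their Fourier transforms vanish on $\Lambda_0$. The
interpolation formul\ae{} for even and odd functions
\cite[Theorem 1 and Section 7]{RV} give the converse:
\begin{equation}
f\in\calS,\quad f|_{\Lambda_0}=\hat f|_{\Lambda_0}=0
\quad\Longrightarrow\quad f\in\operatorname{span}\{b_0,d_0\}.
\label{eq:RV}
\end{equation}

\subsection{The local profile}
For $\re s>0$, put
\[
\Phi(s):=\sum_{k\ge1,\ k\text{ odd}}\frac{\e^{-\pi\sqrt k\,s}}{\sqrt k}.
\]
The next two statements adapt to $a_n$ results of \cite{BBRSS}.

\begin{lem}
The function $\Phi(s)-1/(\pi s)$ is entire. For $l\ge2$ and $t>0$,
\begin{equation}
\frac{\diff^l}{\diff t^l}\Phi(-t)=-2\Big(\frac{\pi t}2\Big)^l
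\bigg\{\cos\Big(\frac{\pi t^2}4+\frac\pi4+\frac{l\pi}2\Big)+\epsilon_l(t)\bigg\},
\qquad\limsup_{t\to\infty}|\epsilon_l(t)|\le\zeta(l+\tfrac12)-1<1.
\label{eq:chirp}
\end{equation}
\end{lem}

\begin{proof}
Put $Z(s):=(1-2^{-s})\zeta(s)$. Mellin inversion gives
\[
\Phi(s)=\frac1{\pi s}+\sum_{j\ge0}\frac{(-\pi s)^j}{j!}Z\Big(\frac{1-j}2\Big),
\]
and the series is entire. By the functional equation of $\zeta$, the
coefficient of $s^{2j}$ equals
\[
\frac{(\pi/4)^j}{j!}\cos\Big(\frac{j\pi}2+\frac\pi4\Big)
\sum_{c\ge1}\frac{(-1)^c}{c^{j+1/2}}.
\]
Summing over $j$, we get
\[
\Phi(t)+\Phi(-t)=2\sum_{c\ge1}\frac{(-1)^c}{\sqrt c}
\cos\Big(\frac{\pi t^2}{4c}+\frac\pi4\Big).
\]
The differentiated series converge absolutely, and $\Phi^{(l)}(t)$ decays as
$t\to+\infty$. We isolate the term $c=1$ to obtain \eqref{eq:chirp}.
\end{proof}

\begin{prop}
{\rm(a)} If $f$ is one of $b_0,d_0,a_1,a_2,\ldots$, then $f(x)/\sin(\pi x^2)$
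is given in some right half-plane by an absolutely convergent Dirichlet series
in the functions $\e^{-\pi\sqrt k\,x}$, $k$ odd.

{\rm(b)} For $\re x\ge\frac34\sqrt n$, we have, with a holomorphic error term,
\[
(-1)^n\,2\sqrt n\,\frac{a_n(x)}{\sin(\pi x^2)}=\Phi(x-\sqrt n)+\Ordo(\e^{-\sqrt n}).
\]

{\rm(c)} There are constants $0\le A_0\le A_1\le\cdots$ and $C_m$ such that
$\|a_n\|_m\le C_mn^{A_m}$.
\label{prop:basis}
\end{prop}

\begin{proof}
\emph{Step 1: a truncated Poincar\'e series.} Let $n\ge1$, write
$H:=n+\im z+1/\im z$, and let $\chi(t):=\min\{1,\max\{0,t-1\}\}$. With
$\Gamma_\infty$ the stabilizer of $\infty$, we claim that
\begin{equation}
g_n(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(n\im\gamma z)\,
\frac{\omega(z)}{\omega(\gamma z)}\,\e^{-\imag\pi n\gamma z}+\Ordo(H^C).
\label{eq:Poincare}
\end{equation}
The sum has $\Ordo(H^C)$ nonzero terms. For large $Y$, the Cauchy formula in
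the variable $J$ gives
\[
g_n(z)=\frac1{2\pi\imag}\int_{\imag Y}^{\imag Y+2}\frac{\omega(z)}{\omega(\tau)}\,
\frac{-J'(\tau)}{J(\tau)-J(z)}\,\e^{-\imag\pi n\tau}\diff\tau.
\]
We lower $Y$ and average over $Y\in[1/n,2/n]$. The residues make up the sum in
\eqref{eq:Poincare}, and we must estimate an area integral over
$Q:=[0,2]\times[1/n,2/n]$.

The function $|\theta(z)|^4\im z/\min\{1,|J(z)|\}$ is $\Gamma$-invariant. By its
behavior at the three cusps, it lies between $1/C$ and $C(\im z+1/\im z)$. As
$\beta/2\le1$, it follows that
$|\omega(z)/\omega(\tau)|\le CH^C\max\{1,|J(z)/J(\tau)|\}$ on $Q$. So the
integrand is at most
\[
CH^C\bigg(\bigg|\frac{J'(\tau)}{J(\tau)}\bigg|
+\bigg|\frac{J'(\tau)}{J(\tau)-J(z)}\bigg|\bigg).
\]
Let $D$ be a disk of radius $1/(4n)$ centered in $Q$. On the concentric disk
$3D$ we have $|J|+1/|J'|\le\e^{Cn}$. Hence
$\sup_{3D}|J-a|\le\e^{Cn}\sup_D|J-a|$, uniformly in $a\in\C$. By the
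Poisson-Jensen formula, the area integral of $|J'/(J-a)|$ over $D$ is bounded.
Since $\Ordo(n)$ such disks cover $Q$, this proves \eqref{eq:Poincare}.

\emph{Step 2: the coefficients.} We compute $c_n(\alpha)$ by integrating
\eqref{eq:cusp} over a period on the line $\im w=v:=\sqrt n/(3\alpha)$, using
\eqref{eq:Poincare}. If $\gamma$ has bottom row $(c,d)$, then $c+d$ is odd and
\[
\im\gamma(1-1/w)=\frac{v}{|(c+d)w-c|^2}.
\]
For $|c+d|\ge3$ this is at most $1/(9v)$. So these terms and the remainder in
\eqref{eq:Poincare} contribute
$\Ordo((n\alpha)^C\e^{2\pi\alpha\sqrt n/3})$. The terms with $|c+d|=1$ unfold to
\[
\frac{(-1)^n}2\int_{\R+\imag v}\chi\big(n\im(-1/w)\big)\,(w/\imag)^{-\beta}\,
\e^{\imag\pi n/w-\imag\pi\alpha^2w}\diff w.
\]
We may drop $\chi$ within the same error. Indeed,
$|\e^{\imag\pi n/w}|\le\e^{2\pi}$ where $\chi\ne1$, and at $\re w=\pm n$ the
path can be turned vertically downward. What remains is
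$(-1)^n\pi(\alpha/\sqrt n)^{\beta-1}I_{\beta-1}(2\pi\alpha\sqrt n)$. The Bessel
functions $I_{\pm1/2}$ are elementary, and we obtain
\begin{equation}
c_n(\alpha)=\frac{(-1)^n}{2}\,\e^{2\pi\alpha\sqrt n}\times
\begin{cases}n^{-1/2},&\beta=\frac32\\ \alpha^{-1},&\beta=\frac12\end{cases}
\quad+\ \Ordo\big((n\alpha)^C\e^{2\pi\alpha\sqrt n/3}\big).
\label{eq:coef}
\end{equation}

\emph{Step 3: parts {\rm(a)} and {\rm(b)}.} For $x>\sqrt n$, we move the path in
the definition of $b_n$ and $d_n$ to the vertical rays from $\pm1$, and
integrate \eqref{eq:cusp} term by term. With $\beta=\frac32$ and
$\beta=\frac12$, respectively, this gives
\begin{equation}
b_n(x)=\sin(\pi x^2)\sum_\alpha\frac{c_n(\alpha)}{\alpha}\e^{-2\pi\alpha x},
\qquad
d_n(x)=\sin(\pi x^2)\sum_\alpha c_n(\alpha)\e^{-2\pi\alpha x}.
\label{eq:tails}
\end{equation}
The same holds for $n=0$, where the coefficients grow polynomially. The numbers
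$4\alpha^2$ in the two sums together run through the odd positive integers.
This proves (a). Part (b) follows from \eqref{eq:coef} by analytic
continuation.

\emph{Step 4: part {\rm(c)}.} For $|x|\ge2\sqrt n$, use \eqref{eq:coef},
\eqref{eq:tails}, and parity. For $|x|\le2\sqrt n$, it suffices to bound
$\int z^jg_n(z)\e^{\imag\pi x^2z}\diff z$ by a power of $n$, for each $j$ and
large $n$. On the two ends of the semicircle where $\im z\le n^{-2}$, the
function $g_n$ is bounded, by \eqref{eq:cusp} and \eqref{eq:coef}. On the rest
we use \eqref{eq:Poincare}, in which only $\Ordo(n^C)$ terms occur.

Each term is $\Ordo(n^C)$ except on a subarc where $\im\gamma z>2/n$. On this
subarc $\chi=1$, and its endpoints lie on the horocycle $\im\gamma z=2/n$. We
replace it by the horocyclic arc between these endpoints. Since $\gamma$ maps
the unit semicircle to a semicircle of diameter at most $2$, the new arc has
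hyperbolic length at most $n$, and stays within hyperbolic distance
$\Ordo(\log n)$ of the old one. So its Euclidean length and the integrand on it
are $\Ordo(n^C)$.
\end{proof}

\section{A finite-dimensional model}

\subsection{Nodes and holes}
A \emph{configuration} is a list of distinct real numbers, some called
\emph{nodes} and the others \emph{holes}. A configuration with nodes
$s_1,\ldots,s_n$ and holes $\sigma_1,\ldots,\sigma_{n-1}$ is \emph{regular} if
the matrix $(\Phi(s_j-\sigma_i))_{i,j<n}$ is invertible. Then, for each
$\kappa>0$, there is a unique function
\[
F(s)=\e^{-\kappa s}+\sum_{i<n}\gamma_i\Phi(s-\sigma_i)
\]
which vanishes at $s_1,\ldots,s_{n-1}$. We put $\rho(\kappa):=F(s_n)$.

\begin{lem}
Let $\kappa_1,\ldots,\kappa_p$ be distinct positive numbers. There is a regular
configuration at which $\rho:=(\rho(\kappa_1),\ldots,\rho(\kappa_p))$ vanishes,
and at which $\rho$ is a submersion as a function of the holes.
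\label{lem:model}
\end{lem}

\begin{proof}
\emph{Step 1: a linear relation.} Put $n:=p+3$ and
$D:=\partial^2\prod_i(\partial+\kappa_i)$. By \eqref{eq:chirp}, the function
$(D\Phi)(-t)$ changes sign infinitely often as $t\to+\infty$. Let $T_h$ be
translation, $T_hF(s)=F(s+h)$. The operator $D$ is the limit as $h\to0$ of
\[
h^{1-n}(T_h-1)^2\prod_i(T_h-\e^{-\kappa_ih})=\sum_{j=1}^nw_jT_{s_j},
\qquad s_j:=(j-1)h,\quad w_n\ne0.
\]
So for small $h>0$, the function $\sigma\mapsto\sum_jw_j\Phi(s_j-\sigma)$ has
zeros $\sigma_1,\ldots,\sigma_{n-1}$ to the right of all $s_j$. List the
functions $\e^{-\kappa_is}$ and $\Phi(s-\sigma_i)$ as $\phi_1,\ldots,\phi_{p+n-1}$.
They are linearly independent, and the matrix $\calM:=(\phi_i(s_j))$ satisfies
$\calM w=0$. We now perturb $\calM$ to get regularity and the submersion property.

\emph{Step 2: the products $\phi_i(t)\Phi(s_j-t)$ are linearly independent.}
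Suppose that $\sum_j\psi_j(t)\Phi(s_j-t)=0$, where the $\psi_j$ lie in the span
of the $\phi_i$ and are not all zero. For large $t$, the $\psi_j$ are Dirichlet
series. Let $\e^{-\kappa t}$ be the slowest exponential which occurs in any of
them, and let $\beta_j$ be its coefficient in $\psi_j$. By \eqref{eq:chirp}, all
derivatives of $\Phi(-t)$ grow at most polynomially. Hence
\[
G(t):=\sum_j\beta_j\Phi(s_j-t)=-\sum_j\big(\e^{\kappa t}\psi_j(t)-\beta_j\big)\Phi(s_j-t)
\]
decays exponentially as $t\to+\infty$, and so do all its derivatives.

On the other hand, \eqref{eq:chirp} shows that $-\frac12(\pi t/2)^{-l}G^{(l)}(t)$
equals
\[
\sum_j\beta_j\cos\Big(\frac\pi4(t-s_j)^2+\frac\pi4+\frac{l\pi}2\Big),
\]
up to an error of upper limit at most $(\zeta(l+\frac12)-1)\sum_j|\beta_j|$.
As the $s_j$ are distinct, the displayed sum has mean square
$\frac12\sum_j\beta_j^2>0$. For large $l$, this is a contradiction.

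\emph{Step 3: adding close pairs.} By Step 2 and analyticity, there are two
disjoint finite families of new points $t_\nu$ such that, for each family, the
matrices $(\phi_i(t_\nu)\Phi(s_j-t_\nu))_{i,j}$ form a basis of the space of
$(p+n-1)\times n$ matrices. We add the nodes $t_\nu$ and the holes
$t_\nu+\eta_\nu$, with $\eta_\nu$ small, and keep $s_n$ as the last node. Put
\[
\chi_\nu(s):=-\pi\eta_\nu\Phi(s-t_\nu-\eta_\nu).
\]
The matrix $(\chi_\nu(t_\mu))$ is analytic in $\eta$ near $0$, and is the
identity at $\eta=0$. So there is a unique combination of the $\chi_\nu$ whose
addition to $\phi_i$ gives a function $\phi_i^\eta$ vanishing at all $t_\nu$.
The matrix $\calM(\eta):=(\phi_i^\eta(s_j))$ is analytic in $\eta$, and
\[
\calM(\eta)=\calM+\pi\sum_\nu\eta_\nu\big(\phi_i(t_\nu)\Phi(s_j-t_\nu)\big)_{i,j}
+\Ordo(|\eta|^2).
\]
Thus, near $\eta=0$, the map $\eta\mapsto\calM(\eta)$ is a local diffeomorphism
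in the variables of either family.

Let $B$ be the square block of $\calM(\eta)$ with the rows of the $n-1$ original
holes and the columns $j<n$. We discard the pairs with $\eta_\nu=0$, which does
not change $\calM(\eta)$. The enlarged configuration is regular exactly when $B$
is invertible, and then $\rho$ is the Schur complement of $B$ in $\calM(\eta)$.

Since $w_n\ne0$, there are matrices $\calM^*$ arbitrarily close to $\calM$ with
$\calM^*w=0$ and with $B$ invertible. Give the $\eta_\nu$ of the first family
small nonzero values, and solve $\calM(\eta)=\calM^*$ for those of the second.
The resulting configuration is regular, and $\calM^*w=0$ gives $\rho=0$. The
Schur complement is a submersion as a function of the matrix, so $\rho$ is a
submersion in the holes of the first family.
\end{proof}

\section{Changing finitely many nodes}

\subsection{Admissible sets}
Let $\calN(E)$ be the space of real $f\in\calS$ with $f|_{\Lambda_E}=0$ and
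$\hat f|_{\Lambda_0}=0$. Since $\Lambda_0$ is symmetric, the real and imaginary
parts of a complex solution are solutions. So $(\Lambda_E,\Lambda_0)$ is a
uniqueness pair if and only if $\calN(E)=\{0\}$.

Suppose that $E\,\triangle\,\Z_+$ is finite. By \eqref{eq:RV}, the space
$\calN(E)$ lies in the span $V(E)$ of $b_0$, $d_0$, and the $a_k$ with
$k\in\Z_+\setminus E$. It is cut out of $V(E)$ by the conditions
$f(\sqrt u)=0$, $u\in E\setminus\Z_+$. We call $E$ \emph{admissible} if these
conditions are independent, that is, if
\begin{equation}
\dim\calN(E)=2+\#(\Z_+\setminus E)-\#(E\setminus\Z_+).
\label{eq:adm}
\end{equation}
In that case, for large $k$, we may subtract from $a_k$ an element of $V(E)$ of
size $\Ordo(\|a_k\|_0)$ to get a function $\tilde a_k$ with
\begin{equation}
\tilde a_k\in\calN(E\setminus\{k\}),\qquad\tilde a_k(\sqrt k)=1,\qquad
\|\tilde a_k\|_m\le C_{m,E}\,k^{A_m}.
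\label{eq:atilde}
\end{equation}
Fix an integer $m_0\ge2A_0+4$.

\begin{lem}
Let $E$ be admissible, let $R$ be large, and let $E'$ be any set which agrees
with $E$ on $[0,R]$. For each $f\in\calN(E')$, there is an $f^*\in\calN(E)$ with
$\|f-f^*\|_0\le C_ER^{-1}\|f\|_{m_0}$.
\label{lem:stab}
\end{lem}

\begin{proof}
Take $f^*:=f-\sum_{k>R}f(\sqrt k)\tilde a_k$, and use \eqref{eq:atilde}.
\end{proof}

\subsection{Transplanting a configuration}
Fix an admissible set $E$, an integer $L\ge2$, and a configuration. For large
$y$, we attach to each point $\tau$ of the configuration the \emph{window}
$I_\tau:=[(y+\tau)^2,(y+\tau)^2+L)$. Let $N(u)$ be the continuous function which
equals $u$ to the left of all windows, and has slope $1+1/L$ in the windows of
nodes, $1-1/L$ in the windows of holes, and $1$ elsewhere. The
\emph{modification} $E_y$ agrees with $E$ on $(0,y^2/2]$, and with
$\{u:N(u)\in\Z\}$ beyond that.

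Then $E_y$ agrees with $E$ outside the windows, and its new gaps lie between
$L/(L+1)$ and $L/(L-1)$. Each window contains $L$ integers. It contains $L+1$
points of $E_y$ if it belongs to a node, and $L-1$ if it belongs to a hole. By
\eqref{eq:atilde}, $\calN(E_y)$ is contained in
\[
V_y:=\calN(E)\oplus\operatorname{span}\{\tilde a_k:\,k\text{ in a window}\}.
\]

To $f\in V_y$ we associate the local function
\[
F(s):=\frac{f(y+s)}{\sin\big(\pi(y+s)^2\big)}.
\]
By Proposition \ref{prop:basis}(a), $\calN(E)$ has a basis $f_1,\ldots,f_p$ whose
Dirichlet series have distinct leading exponents $\kappa_i\ge\pi$. As
$y\to\infty$, we have $F_i(0)=\Ordo(\e^{-\pi y})$, and
$F_i(s)/F_i(0)\to\e^{-\kappa_is}$ locally uniformly in $\C$. We take coordinates
in $V_y$ with respect to the basis
\[
f_i/F_i(0),\qquad(-1)^k2\sqrt k\,\tilde a_k,
\]
and speak of \emph{old} and \emph{new} coordinates, respectively. By Proposition
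\ref{prop:basis}, the local function of $(-1)^k2\sqrt k\,\tilde a_k$ is
$\Phi(s+y-\sqrt k)$ plus a holomorphic function which tends to $0$ locally
uniformly.

Let $Z_\tau\subset I_\tau$ be any set of $L+\delta_\tau$ points, where
$\delta_\tau\in\{1,0,-1\}$. With $u=(y+s)^2$, put
\[
R_\tau(s):=(2y)^{-\delta_\tau}\prod_{z\in Z_\tau}(u-z)\Big/
\prod_{k\in I_\tau\cap\Z}(u-k).
\]
Then $f\in V_y$ vanishes on $\sqrt{Z_\tau}$ if and only if $F/R_\tau$ is
holomorphic near $\tau$.

\begin{lem}
Let $y\to\infty$ along a sequence. The configuration may vary, provided that it
converges to a configuration. Suppose that $f\in V_y$ vanishes on all the sets
$\sqrt{Z_\tau}$, and that its largest coordinate has modulus $1$. Along a
subsequence, $F$ converges locally uniformly off the configuration to a nonzero
function
\[
F_\infty(s)=\sum_i\alpha_i\e^{-\kappa_is}
+\sum_{\tau:\,\delta_\tau=-1}\gamma_\tau\Phi(s-\tau),
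\]
where the $\alpha_i$ are the limits of the old coordinates. If $\delta_\tau=1$,
then $F_\infty(\tau)=0$. If $\delta_\tau=0$, then $F/R_\tau\to F_\infty$ uniformly
near $\tau$.
\label{lem:limit}
\end{lem}

\begin{proof}
Pass to a subsequence along which all coordinates converge. Then $F$ converges
as stated, except that a term $\gamma_\tau\Phi(s-\tau)$ might occur for every
$\tau$. On a small circle $c_\tau$ about $\tau$, we have
$R_\tau\to(s-\tau)^{\delta_\tau}$. By the maximum principle, $F/R_\tau$ converges
uniformly inside $c_\tau$, so $(s-\tau)^{-\delta_\tau}F_\infty(s)$ is holomorphic
there. This gives all the assertions except $F_\infty\ne0$.

The new coordinates are $\pi$ times the residues of $F$, and the residues of
$R_\tau$ are $\Ordo(y^{-1-\delta_\tau})=\Ordo(1)$. So the new coordinates are
$\Ordo(\max_\tau\max_{c_\tau}|F|)$. If $F_\infty$ were $0$, then all coordinates
would tend to $0$, contrary to the normalization.
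\end{proof}

\subsection{Removing and adding a dimension}
In the next two propositions, $E$ is admissible, $L\ge2$ is given, and the
constants do not depend on $y$.

\begin{prop}
Let $\ell$ be a nonzero linear functional on $\calN(E)$. For all large $y$,
there are an admissible modification $E_y$, with a number of windows independent
of $y$, and an isomorphism $U:\ker\ell\to\calN(E_y)$ such that
\[
\|Uf-f\|_m\le C_m\e^{-y}\|f\|_0,\qquad m=0,1,2,\ldots.
\]
\label{prop:cut}
\end{prop}

\begin{proof}
Take the configuration of Lemma \ref{lem:model} for the exponents
$\kappa_1,\ldots,\kappa_p$, with nodes $s_1,\ldots,s_n$. Let $p$ of its holes vary
in a small closed ball $B$, on which the configuration stays regular and $\rho$
is a diffeomorphism onto a neighborhood of $0$. Choose a point $u_*$ of $E_y$ in
the window of $s_n$; this window does not move. Put
$Z_\tau:=(E_y\setminus\{u_*\})\cap I_\tau$. Then $\delta_\tau=1$ at
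$s_1,\ldots,s_{n-1}$, $\delta_\tau=0$ at $s_n$, and $\delta_\tau=-1$ at the holes.

Vanishing on all $\sqrt{Z_\tau}$ is a square linear system for the new
coordinates in terms of the old. For large $y$, uniformly on $B$, every solution
has its new coordinates bounded by a constant times its old ones. Otherwise
Lemma \ref{lem:limit} would give a nonzero combination of the $\Phi(s-\sigma_i)$
vanishing at $s_1,\ldots,s_{n-1}$, which regularity forbids. So each
$f\in\calN(E)$ extends uniquely to a solution $Uf$, and
$U:\calN(E)\to\calN(E_y\setminus\{u_*\})$ is an isomorphism. The old coordinates
of $f$ are $\Ordo(\e^{-\pi y}\|f\|_0)$, so the norm estimate follows from
\eqref{eq:atilde}.

Let $\rho_y(f)$ be the value at $s=\sqrt{u_*}-y$ of $F/R_{s_n}$, where $F$ is
the local function of $Uf$. This is a nonzero multiple of $Uf(\sqrt{u_*})$, by a
factor that does not depend on the point of $B$. By Lemma \ref{lem:limit}, the
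vector
\[
\big(\rho_y(f_i/F_i(0))\big)_{i=1}^p
\]
tends to $\rho$ uniformly on $B$. It is also continuous on $B$. Indeed, we may
take as unknowns the coefficients of all $\tilde a_k$ with $y^2/2<k<2y^2$. The
system remains square and uniquely solvable, and the points of $E_y$ move
continuously.

By Brouwer's fixed point theorem, for large $y$ this vector takes all values in
some neighborhood of $0$. We choose the holes so that it equals
$\epsilon\,(\ell(f_i)/F_i(0))_i$ with $\epsilon>0$ small. Then
$\rho_y=\epsilon\ell$, and hence $\calN(E_y)=U(\ker\ell)$. Both sides of
\eqref{eq:adm} have dropped by one, so $E_y$ is admissible.
\end{proof}

\begin{prop}
Suppose that $\calN(E)$ has a basis $h_1,\ldots,h_p$ with
$h_i(x_j)=\delta_{ij}$ for some points $x_1,\ldots,x_p$. Let $E_y$ be the
modification with no nodes and a single hole at $0$. For large $y$, it is
admissible, and there are a point $x_{p+1}\in[y,y+1]$ and a basis
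$h'_1,\ldots,h'_{p+1}$ of $\calN(E_y)$ with $h_i'(x_j)=\delta_{ij}$ such that,
for every $m$,
\[
\|h'_i-h_i\|_m\le C_m\e^{-y}\quad(i\le p),\qquad
\|h'_{p+1}\|_m\le C_my^{2A_m}.
\]
\label{prop:grow}
\end{prop}

\begin{proof}
Choose $u_*\in I_0\setminus E_y$ and put $Z_0:=(E_y\cap I_0)\cup\{u_*\}$, so that
$\delta_0=0$. As in the previous proof, Lemma \ref{lem:limit} gives an
isomorphism $U:\calN(E)\to\calN(E_y\cup\{u_*\})$ with
$\|Uf-f\|_m\le C_m\e^{-2y}\|f\|_0$.

As $E_y\cap I_0$ has only $L-1$ points, $\calN(E_y)$ contains a nonzero
combination $h$ of the $L$ functions $\tilde a_k$, $k\in I_0$. Its old
coordinates vanish, so $h\notin U\calN(E)$. Thus
$\calN(E_y)=U\calN(E)\oplus\R h$, and $E_y$ is admissible. We normalize $h$ so
that a coefficient of largest modulus, say that of $\tilde a_{k_0}$, equals $1$,
and put $x_{p+1}:=\sqrt{k_0}$. Then
\[
h(x_{p+1})=1,\qquad\|h\|_m\le C_my^{2A_m},\qquad
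Uh_i(x_j)=\delta_{ij}+\Ordo(\e^{-2y})\quad(j\le p+1).
\]
Inverting the matrix of the values of $Uh_1,\ldots,Uh_p,h$ at the points $x_j$
gives the required basis.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:trees}

\subsection{Trees}
The set of all $(E,f)\in\calC_\varphi\times(\calS\setminus\{0\})$ with
$f\in\calN(E)$ is Borel. So the non-uniqueness family is analytic, and the
uniqueness family is coanalytic.

A \emph{tree} is a nonempty set $T$ of finite words in $0$ and $1$ which
contains the initial segments of its elements. Let $T_j$ be its set of words of
length $j$, and let $\nu(t)$ be the number of ones in the word $t$. The trees
form a compact metrizable space. Those with no infinite branch containing
infinitely many ones form a complete coanalytic set
\cite[Exercise 27.3]{Kechris}. It therefore suffices to construct a continuous
map $T\mapsto E\in\calC_\varphi$ such that
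\begin{equation}
\calN(E)\ne\{0\}\quad\Longleftrightarrow\quad
T\text{ has a branch with infinitely many ones}.
\label{eq:reduction}
\end{equation}

\subsection{The construction}
We obtain $E$ from $\Z_+$ by a sequence of modifications, and use $L=r+1$ in the
$r$th one. The number of points it changes is bounded before its position $y$
is chosen. So by taking each $y$ large enough, we get $E\in\calC_\varphi$.

We construct admissible sets $E^j$, and points $x_t\ge3^j$ for $t\in T_j$, such
that the functionals
\[
c_t(f):=x_t^{2A_{\nu(t)}+1}f(x_t),\qquad t\in T_j,
\]
form a basis of the dual of $\calN(E^j)$. Let $(h_t)_{t\in T_j}$ be the dual
basis. We fix constants $1\le K_0\le K_1\le\cdots$ such that
$\|f\|_0\le K_j\max_{t\in T_j}|c_t(f)|$ on $\calN(E^j)$.

To begin, one application of Proposition \ref{prop:cut} to $\Z_+$ gives $E^0$
with $\dim\calN(E^0)=1$. We pick $x_\emptyset\ge1$ at which this space does not
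vanish. If some $T_j$ is empty, then $\calN(E^j)=\{0\}$, and we stop with
$E:=E^j$.

Given $E^j$, we first apply Proposition \ref{prop:grow} once for each
$t'\in T_{j+1}$, and call the new point $x_{t'}$. The resulting space has a basis
$(H_t)$ dual to the $c_t$, $t\in T_j\cup T_{j+1}$. By going far enough out, we
can make $H_t$ as close as we wish to $h_t$ in $\calS$ for $t\in T_j$. We can
also make $\|H_{t'}\|_{\nu(t')}$ as small as we wish for $t'\in T_{j+1}$, because
of the factor $x_{t'}^{2A_{\nu(t')}+1}$ in $c_{t'}$.

Next, for $t\in T_j$, put
\[
\ell_t:=c_t-\sum_{t'}c_{t'},
\]
where $t'$ runs over the children of $t$ in $T$. The common kernel of the
$\ell_t$ has codimension $\#T_j$. It has the basis $H_t+H_{t'}$, indexed by
$t'\in T_{j+1}$ with parent $t$. After $\#T_j$ applications of Proposition
\ref{prop:cut}, we arrive at a set $E^{j+1}$ such that $\calN(E^{j+1})$ is the
image of this kernel under a map as close to the identity as we wish. Hence the
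$c_{t'}$ form a basis of the dual of $\calN(E^{j+1})$, the $\ell_t$ are as small
as we wish on this space, and we may require that
\begin{equation}
\|h_{t'}-h_t\|_{\nu(t')}\le2^{-j-2}\|h_\emptyset\|_0
\qquad\text{for every child }t'\text{ of }t\in T_j.
\label{eq:T1}
\end{equation}

We always place the later modifications so far out that Lemma \ref{lem:stab},
applied to $E^j$ and to $E^{j+1}$, gives for the final set $E$ and all
$f\in\calN(E)$ the estimates
\begin{align}
\|f\|_0&\le K_j\max_{t\in T_j}|c_t(f)|+4^{-j}\|f\|_{m_0},
\label{eq:T2}\\
|\ell_t(f)|&\le4^{-j}K_j^{-1}\|f\|_{m_0},\qquad t\in T_j.
\label{eq:T3}
\end{align}
The choices leading to $E^j$ depend only on $T_0,\ldots,T_j$, and we make all
later changes beyond the point $j$. So the map $T\mapsto E$ is continuous.

\subsection{Solutions and branches}
It remains to check \eqref{eq:reduction}. Let $(t_j)$ be a branch with
$\nu(t_j)\to\infty$. By \eqref{eq:T1}, the functions $h_{t_j}$ converge in
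$\calS$ to some $h$ with $\|h\|_0\ge\frac12\|h_\emptyset\|_0$. Since $E^j$ agrees
with $E$ on $[0,j]$, we have $0\ne h\in\calN(E)$.

Conversely, let $0\ne f\in\calN(E)$. Then no $T_j$ is empty. Choose $j$ with
$4^{-j}\|f\|_{m_0}\le\frac16\|f\|_0$, and put $b:=\|f\|_0/(2K_j)$. By
\eqref{eq:T2}, there is a $t_j\in T_j$ with $|c_{t_j}(f)|\ge b$. Suppose that
$i\ge j$, $t_i\in T_i$, and $|c_{t_i}(f)|\ge3^{j-i}b$. By \eqref{eq:T3}, we have
$|\ell_{t_i}(f)|\le\frac13\,3^{j-i}b$. So $t_i$ has a child $t_{i+1}$ with
$|c_{t_{i+1}}(f)|\ge3^{j-i-1}b$. We obtain a branch along which, as
$x_{t_i}\ge3^i$,
\[
|f(x_{t_i})|\ge b\,x_{t_i}^{-2A_{\nu(t_i)}-2}.
\]
Since $f$ decays faster than any power, $\nu(t_i)$ is unbounded. This proves
\eqref{eq:reduction}, and with it Theorem \ref{thm:main}. \qed

\section{Below the critical density}
\label{sec:below}

\subsection{Proof of Theorem \ref{thm:below}}
The part of $\Lambda$ which belongs to $K=K_j$ has no points in $[-R,R]$ if
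$R\le\frac5{36}K$. In general, it has at most
\[
K\big(R-\tfrac5{36}K\big)_++K\big(R-\tfrac5{12}K\big)_++2\le\tfrac95R^2+2
\]
points there. For a given $R$, all but the last nonempty part contribute
$\Ordo(R^{3/2})$ points in total. This gives the density bound.

Suppose that $0\ne f\in\calS$ and that $f$ and $\hat f$ vanish on $\Lambda$. Write
$N:=K^2=36q$, and define on $\Z/N\Z$
\[
v(k):=\e^{\imag2\pi5qk/N}\sum_{l\in\Z}f\Big(\frac{k-5q+lN}{K}\Big).
\]
By Poisson summation, $v$ and its discrete Fourier transform are both supported
in $H:=[-10q,10q]$. Let $W$ be the space of all vectors with this property. Put
$m:=\#H=20q+1$, so that $\dim W\ge D:=2m-N>0$.

We use the tridiagonal matrix of Gr\"unbaum \cite{Grunbaum}; its spectrum in
this setting is studied in \cite{CY}. With $b:=\cos(\pi m/N)$, let
\[
T:=\frac14\sum_{r,s=\pm1}\pi_{r,s}-\frac b2\sum_{r=\pm1}(\pi_{r,0}+\pi_{0,r})+b^2,
\qquad\pi_{r,s}v(k):=\e^{\imag2\pi s(k+r/2)/N}v(k+r).
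\]
This real symmetric matrix commutes with the discrete Fourier transform. Its
entry between $k$ and $k+1$ is $\frac12(\cos(\pi(2k+1)/N)-b)$, which is positive
inside $H$ and vanishes across the two ends of $H$. So $T$ commutes with the
projection $P$ onto the vectors supported in $H$, and with the projection $Q$
onto those with spectrum in $H$. In particular, $W$ is invariant.

On the range of $P$, $T$ is a Jacobi matrix. Its eigenvalues are simple, and the
$i$th eigenvector from the top changes sign exactly $i-1$ times. A nonzero real
element of $W$ is a trigonometric polynomial with at most $m-1$ zeros, of which
$N-m$ lie outside $H$. So it changes sign at most $D-1$ times. Hence $W$ is
spanned by the top $D$ eigenvectors.

Let $g$ be an eigenvector for the largest eigenvalue $\mu$ of $T$ on the kernel
of $P$. A nonzero vector cannot vanish at $m$ points if its spectrum lies in an
interval of at most $m$ points. Since $N-m<m$, this shows first that $Qg\ne0$,
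and then that $PQg\ne0$. Thus $PQg$ is an eigenvector with eigenvalue $\mu$ in
the range of $P$, and it is orthogonal to $W$. It follows that
$\langle Tv,v\rangle\ge\mu\|v\|^2$ on $W$.

Now let $K\to\infty$, so that $b\to\cos100^\circ$. Testing with
$(-1)^k\phi((k-N/2)/K)$, where $\phi$ is a fixed bump function, gives
$\liminf\mu\ge(1+\cos100^\circ)^2>0.826^2$. For our vector $v$, on the other
hand, $\|\pi_{r,s}v-\e^{\imag2\pi5(r+s)/36}v\|/\|v\|\to0$. Therefore
\[
\langle Tv,v\rangle/\|v\|^2\to(\cos50^\circ-\cos100^\circ)^2<0.817^2,
\]
which is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:small}}
We adapt the alternating interpolation of \cite{KNS}. Removing finitely many
points changes the dimension by a finite amount. So we may assume that the sets
avoid $(-3,3)$, and that $n_\Lambda(R),n_M(R)\le cR^2$ for all $R$, with
$c<\frac14$.

Let $X(a,b)$ be the Banach space of entire functions with
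$|f(x+\imag y)|\le C\e^{-\pi ax^2+\pi by^2}$. By a shift of contour, $\calF^{\pm1}$
maps $Y:=X(\frac14,\frac34)$ boundedly into $X(\frac43,4)$. The latter embeds
compactly in $X:=X(\frac54,\frac{17}4)$. Put
\[
G_\Lambda(z):=\e^{-\pi z^2/2}\prod_{\lambda\in\Lambda}(1-z^4/\lambda^4).
\]
The product has modulus at most $\e^{\pi c|z|^2}$, so all polynomial multiples of
$G_\Lambda$ lie in $Y$. It has modulus at least $1$ where $\re z^4\le0$.

Take a smooth $\chi$ with $0\le\chi\le1$ and bounded gradient, which equals $1$
on $\{|z|\ge2,\ |y|\le|x|\tan\frac\pi8\}$ and is supported in
$\{y^2\le0.19x^2\}$. For $u\in X$, the function $u\bar\partial\chi/G_\Lambda$ has
Gaussian decay, so its Cauchy transform is bounded. Thus
\[
I_\Lambda u(z):=\chi(z)u(z)-\frac{G_\Lambda(z)}\pi\int_\C
\frac{u(w)\bar\partial\chi(w)}{G_\Lambda(w)(z-w)}\,\diff A(w)
\]
is entire and agrees with $u$ on $\Lambda$, and $I_\Lambda:X\to Y$ is bounded.
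Define $G_M$ and $I_M$ in the same way. Then
$S:=\calF^{-1}I_M\calF I_\Lambda$ is compact on $X$.

Let $\hat g$ be a polynomial multiple of $G_M$. For $g$ in a subspace of finite
codimension, we can solve $u-Su=g$ in $X$, linearly in $g$. The Schwartz function
$f:=u-I_\Lambda u$ vanishes on $\Lambda$, and
$\hat f=\hat g+(I_M-1)\calF I_\Lambda u$ vanishes on $M$. If $f=0$, then
$u\in X\cap Y$, so both $u$ and $\hat u$ are $\Ordo(\e^{-5\pi x^2/4})$ on $\R$.
Hardy's uncertainty principle then gives $u=0$, and so $g=0$. The map
$g\mapsto f$ is therefore injective on an infinite-dimensional space. \qed

\begin{thebibliography}{99}

\bibitem{BHMRV} A. Bakan, H. Hedenmalm, A. Montes-Rodr\'\i{}guez, D. Radchenko,
M. Viazovska, \emph{Fourier uniqueness in $\R^4$}. arXiv preprint, 2020. See
also \emph{Fourier uniqueness in even dimensions}, Proc. Natl. Acad. Sci. USA
\textbf{118} (2021), e2023227118.

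\bibitem{BBRSS} D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip, Q. Sun,
\emph{The basis functions of Fourier interpolation}. arXiv:2512.18677.

\bibitem{BM} A. Beurling, P. Malliavin, \emph{On the closure of characters and
the zeros of entire functions}. Acta Math. \textbf{118} (1967), 79--93.

\bibitem{CY} W. R. Casper, M. Yakimov, \emph{The restricted discrete Fourier
transform}. arXiv:2407.20379.

\bibitem{CR} G. Cassese, J. P. G. Ramos, \emph{On the regularity of Fourier
interpolation formulas}. arXiv:2503.15733.

\bibitem{Grunbaum} F. A. Gr\"unbaum, \emph{Eigenvectors of a Toeplitz matrix:
discrete version of the prolate spheroidal wave functions}. SIAM J. Algebraic
Discrete Methods \textbf{2} (1981), 136--141.

\bibitem{HM} H. Hedenmalm, A. Montes-Rodr\'\i{}guez, \emph{Heisenberg uniqueness
pairs and the Klein-Gordon equation}. Ann. of Math. \textbf{173} (2011),
1507--1527.

\bibitem{Kaufman} R. Kaufman, \emph{Fourier transforms and descriptive set
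theory}. Mathematika \textbf{31} (1984), 336--339.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}.
Springer, 1995.

\bibitem{KL} A. S. Kechris, A. Louveau, \emph{Descriptive set theory and the
structure of sets of uniqueness}. Cambridge University Press, 1987.

\bibitem{Kulikov} A. Kulikov, \emph{Fourier interpolation and time-frequency
localization}. J. Fourier Anal. Appl. \textbf{27} (2021); arXiv:2005.12836.

\bibitem{KNS} A. Kulikov, F. Nazarov, M. Sodin, \emph{Fourier uniqueness and
non-uniqueness pairs}. arXiv:2306.14013.

\bibitem{Landau} H. J. Landau, \emph{A sparse regular sequence of exponentials
closed on large sets}. Bull. Amer. Math. Soc. \textbf{70} (1964), 566--569.

\bibitem{Lysen} T. K. Lysen, \emph{Critical and asymmetric Fourier uniqueness
pairs}. arXiv:2509.17600.

\bibitem{RV} D. Radchenko, M. Viazovska, \emph{Fourier interpolation on the real
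line}. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

\bibitem{RS} J. P. G. Ramos, M. Sousa, \emph{Perturbed interpolation formulae and
applications}. Anal. PDE \textbf{16} (2023), 2327--2384.

\end{thebibliography}

\end{document}
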